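\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EF}{\mathcal{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\begin{document}

\title[Five regimes for exponential functionals]{A short proof of the five asymptotic regimes for exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a L\'evy process and $I_t(\xi)=\int_0^t e^{-\xi_s}\ud s$. Palau, Pardo and Smadi found five regimes for the behaviour of $\E[F(I_t(\xi))]$ as $t\to\infty$, when $F$ decays polynomially. We give a short proof of their results under weaker assumptions. It rests on a convolution equation for negative moments of $I_t(\xi)$, obtained by moving one piece of the path. No fluctuation theory, discretization or special functions are needed. We also show that their statement requires a correction in one case: for lattice processes with a drift, the constant in the last regime must be replaced by a periodic function.
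\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\xi=(\xi_t,t\ge0)$ be a real L\'evy process which is not identically zero. We write $\Pi$ for its L\'evy measure and define $\psi$ by $\E[e^{z\xi_t}]=e^{t\psi(z)}$, both for imaginary $z$ and for real $z$, where the value $+\infty$ is allowed. We study
\[
\EF_F(t):=\E\big[F(I_t)\big],\qquad\text{where}\qquad I_t=I_t(\xi):=\int_0^t e^{-\xi_s}\,\ud s ,
\]
as $t\to\infty$. Such expectations appear as survival probabilities of branching processes, and as tails of maxima of diffusions, in a random environment. Surveys on exponential functionals are \cite{BY,MS2}.

Palau, Pardo and Smadi \cite{PPS} showed that five regimes occur, according to the shape of $\psi$. Two of them carry the difficulty: the critical regime, with rate $t^{-1/2}$, and the weakly subcritical regime, with a factor $t^{-3/2}$. The proof in \cite{PPS} discretizes $I_t$ and appeals to \cite{BPS} and to a theorem of Guivarc'h and Liu \cite{GL}, which gives these two rates in discrete time. Li and Xu \cite{LX} obtained the five regimes independently for non-lattice processes, and identified the constants, by extending Hirano's limit theorems \cite{Hi} for processes conditioned to stay positive. Xu \cite{Xu} treats random walks by fluctuation theory. Patie and Savov \cite{PS} handle oscillating processes under Spitzer's condition, by expressing the Mellin transform of the killed functional through the Bernstein-gamma functions of the Wiener--Hopf factors. Minchev and Savov \cite{MS1} extend that method to heavy-tailed processes with negative drift.

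Here both rates are read off a single equation, \eqref{conv} below, which has a direct proof. Apart from basic properties of L\'evy processes, we use three textbook results, stated in the Appendix: the local limit theorem, Karamata's Tauberian theorem and the continuity theorem for Laplace transforms.

Several ideas come from earlier work. Equation \eqref{conv} is an analogue of Spitzer's identity \cite{Sp} for the maximum of a random walk, and it is classical to derive a rate $n^{-3/2}$ from that identity and the local limit theorem; see \cite{Ig}. For $b=0$, the Laplace transform of \eqref{conv} is implicit in the Bernstein-gamma formulas of \cite{PS,MS1}, from which Palmowski, Sariev and Savov \cite{PSS} derived other convolution identities. The plan of treating negative moments of order less than one first, with a Tauberian theorem, is also that of \cite{PS,MS1}. Rearrangements of the path were applied to exponential functionals by Chaumont, Hobson and Yor \cite{CHY}, and the estimate \eqref{rosen} follows Ros\'en \cite{Ro}. We have not found in the literature the direct proof of \eqref{conv}, or its use for the five regimes.

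\medskip
We say that $\xi$ is \emph{lattice} if, for some $d\in\R$ and $h>0$, the process $\xi_t-dt$ is compound Poisson with jumps in $h\Z$; we then take $h$ maximal. If moreover $d\ne0$, we call $\xi$ \emph{periodic}, with period $h/|d|$. For $t\in\R$, put $m_t=h\sum_{j\in\Z}\delta_{dt+jh}$ if $\xi$ is lattice, and let $m_t$ be Lebesgue measure otherwise. Thus $m_t$ depends on $t$ only when $\xi$ is periodic.

Our first result concerns negative powers of $I_t$.

\begin{theorem}\label{powers}
Assume that $\E[\xi_1]=0$ and $\sigma^2:=\E[\xi_1^2]<\infty$. Let $a>0$ and $b\ge0$ satisfy $a+b<1$ and $\psi(-b)<\infty$, and set
\[
u(t)=\E\big[e^{-b\xi_t}I_t^{-a-b}\big],\qquad k(t)=\E[g(\xi_t)],\qquad g(x)=\frac{e^{(1-b)x}-e^{ax}}{e^x-1},
\]
with $g(0)=1-a-b$. Then $u$ is finite and
\begin{equation}\label{conv}
t\,u(t)=\int_0^t u(r)\,k(t-r)\,\ud r,\qquad t>0.
\end{equation}
\begin{enumerate}
\item[i)] If $b=0$, then $\sqrt t\,u(t)$ has a positive and finite limit as $t\to\infty$.
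\item[ii)] If $b>0$, then $u$ is integrable and, as $t\to\infty$,
\[
t^{3/2}u(t)=\int_0^\infty u(r)\,\ell(t-r)\,\ud r+o(1),\qquad\text{where}\quad \ell(t)=\frac1{\sigma\sqrt{2\pi}}\int g\,\ud m_t .
\]
\end{enumerate}
\end{theorem}

We turn to general functions. Let $\theta^+=\sup\{\lambda\ge0:\psi(\lambda)<\infty\}$. When $\psi(\lambda)<\infty$, we denote by $\P^{(\lambda)}$ the Esscher transform of $\P$, which has density $e^{\lambda\xi_t-t\psi(\lambda)}$ on $\sigma(\xi_s,s\le t)$. Under $\P^{(\lambda)}$, $\xi$ is a L\'evy process with exponent $\psi(\lambda+\cdot)-\psi(\lambda)$, and the measures $m_t$ are unchanged.

\begin{theorem}\label{main}
Let $0<p<\theta^+$, and let $F$ be a continuous function on $(0,\infty)$ such that $y^pF(y)$ is bounded. As $t\to\infty$, the following hold.
\begin{enumerate}
\item[i)] If $\psi'(0+)>0$, then $\EF_F(t)\to\E[F(I_\infty)]$. This is also true for every bounded continuous $F$.
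\item[ii)] If $\psi'(0+)=0$ and $\psi''(0+)<\infty$, then $\sqrt t\,\EF_F(t)$ has a finite limit.
\item[iii)] Let $\psi'(0+)<0$.
\begin{enumerate}
\item[a)] If $\psi'(p)<0$ and $y^pF(y)\to\alpha$ as $y\to\infty$, then
\[
e^{-t\psi(p)}\EF_F(t)\to\alpha\,\E^{(p)}\big[I_\infty(-\xi)^{-p}\big],
\]
and the last expectation is positive and finite.
\item[b)] If $\psi'(p)=0$ and $y^pF(y)\to\alpha$ as $y\to\infty$, then
\[
\sqrt t\,e^{-t\psi(p)}\EF_F(t)\to\alpha\, c,
\]
where $c\in(0,\infty)$ does not depend on $F$.
\item[c)] If $\psi'(p)>0$ and $\tau\in(0,p)$ is the zero of $\psi'$, then
\[
t^{3/2}e^{-t\psi(\tau)}\EF_F(t)=c_F(t)+o(1).
\]
The function $c_F$ is constant unless $\xi$ is periodic, in which case it is continuous with period $h/|d|$.
\end{enumerate}
\end{enumerate}
If $F$ is positive, then so are the limits in i) and ii) and the function $c_F$.
\end{theorem}

Let us compare this with the two main theorems of \cite{PPS}, numbered as in the arXiv version. Theorem 1 there follows on taking $F(y)=y^{-p}$, and its upper bounds in iii)-c) become exact asymptotics. Theorem 2 there concerns functions satisfying conditions called (A1) and (A2). All of these are continuous with $y^pF(y)$ bounded, and under (A1) $y^pF(y)$ converges. (Positivity of $F$ is tacit in (A2), since $F=0$ must be excluded.) We do not need the monotonicity or the H\"older continuity of $F$, the negative exponential moments assumed in ii), or the condition $\tau+p<\theta^+$ assumed in iii)-c). The only assertion we do not recover is that $c_F$ is constant for periodic $\xi$, and Proposition~\ref{counter} shows that this assertion is false.

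Section~\ref{appl} contains an application and the counterexample. Both theorems are proved in Section~\ref{proofs}, which does not depend on Section~\ref{appl}.

\section{Applications}\label{appl}

\subsection{Self-similar CB-processes in a L\'evy random environment}
Consider such a process, with branching mechanism $c_\beta\lambda^{1+\beta}$, $\beta\in(0,1]$, started from $z>0$ in an environment $K$. By \cite[Section 2.1]{PPS}, its probability of survival up to time $t$ is $\EF_F(t)$, with
\[
\xi=\beta K\qquad\text{and}\qquad F(y)=1-\exp\{-z(\beta c_\beta y)^{-1/\beta}\}.
\]
This function is positive, is bounded by $z(\beta c_\beta y)^{-1/\beta}$ and is equivalent to that bound at infinity. So Theorem~\ref{main} applies with $p=1/\beta$ as soon as $\E[e^{\lambda K_1}]<\infty$ for some $\lambda>1$, provided that $K_1$ has finite variance in the critical case.

\subsection{A periodic environment}

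\begin{proposition}\label{counter}
Let $\xi_t=t-10N_t$, where $N$ is a Poisson process of rate $e^5/10$, and let $F(y)=\min(2,1/y)$. Then $t^{3/2}e^{-t\psi(\tau)}\EF_F(t)$ has no limit.
\end{proposition}

Here $\psi$ is finite on $\R$ and $\psi'(\lambda)=1-e^{5-10\lambda}$, so $\tau=1/2$. The function $F$ is positive, non-increasing, Lipschitz and at most $3/(1+y)$. Hence all the hypotheses of \cite[Theorem 2, iii)-c)]{PPS} hold with $p=1$.

\begin{proof}
We first compute $\E[1/I_t]$ by the cyclic argument of \cite{CHY}. Exchanging the pieces of the path on $[0,s]$ and $[s,t]$ preserves its law and turns $I_t$ into $e^{\xi_s}(I_t-(1-e^{-\xi_t})I_s)$. Integrating over $s$, we get
\[
t\,\E\Big[\frac1{I_t}\Big]=\E\int_0^t\frac{e^{-\xi_s}\,\ud s}{I_t-(1-e^{-\xi_t})I_s}=\E\Big[\frac{\xi_t}{1-e^{-\xi_t}}\Big].
\]
Since $\xi_s\le s$, we have $I_t\ge 1-e^{-t}\ge1/2$ for $t\ge1$, and then $F(I_t)=1/I_t$. Put $f(x)=x/(2\sinh(x/2))$. Under $\P^{(1/2)}$, $\xi_1$ is centred with variance $10$, so Theorem~\ref{llt} gives
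\[
t^{3/2}e^{-t\psi(1/2)}\EF_F(t)=\sqrt t\;\E^{(1/2)}[f(\xi_t)]=\sqrt{5/\pi}\,\sum_{j\in\Z}f(t+10j)+o(1).
\]
The sum exceeds $f(0)=1$ for $t\in10\Z$. For $t\in5+10\Z$ it equals $2(f(5)+f(15)+\cdots)=0.84\ldots$
\end{proof}

\section{Proofs of Theorems \ref{powers} and \ref{main}}\label{proofs}

The letter $C$ stands for finite constants which may change from line to line. Reversing time on $[0,t]$ gives the standard identity
\begin{equation}\label{dual}
e^{\xi_t}I_t(\xi)=\int_0^te^{\xi_t-\xi_{t-s}}\,\ud s\eqd I_t(-\xi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{powers}]
Put $\gamma=a+b\in(0,1)$ and $\zeta=\inf\{s:|\xi_s|>1\}$. Kolmogorov's maximal inequality gives $\P(\zeta<s)\le\sigma^2s$, so $\E[\zeta^{-\gamma}]<\infty$. Since $I_t(\pm\xi)\ge(t\wedge\zeta)/e$, it follows from \eqref{dual} that
\begin{equation}\label{local}
u(t)=\E\big[I_t^{-a}(e^{\xi_t}I_t)^{-b}\big]\le\E\big[I_t(\xi)^{-\gamma}\big]+\E\big[I_t(-\xi)^{-\gamma}\big]\le C(1+t^{-\gamma}).
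\end{equation}
The function $g$ is positive and continuous. It is equivalent to $e^{ax}$ at $-\infty$ and to $e^{-bx}$ at $+\infty$. In particular $k$ is bounded.

\smallskip
\emph{The convolution equation.} For $0<r<t$, the fundamental theorem of calculus gives
\begin{equation}\label{ftc}
I_r^{-\gamma}-I_t^{-\gamma}=\gamma\int_0^{t-r}e^{-\xi_{r+s}}\,(I_r+I_t-I_{r+s})^{-\gamma-1}\,\ud s .
\end{equation}
Fix $r$ and $s$, and write $v=t-s$ and $X=\xi_t-\xi_v$. Moving the piece of the path on $[r,r+s]$ to the end of $[0,t]$ preserves the law of the path. Hence
\begin{equation}\label{move}
\big(\xi_t,\ \xi_{r+s},\ I_r,\ I_t-I_{r+s}\big)\eqd\big(\xi_t,\ \xi_r+X,\ I_r,\ e^{-X}(I_v-I_r)\big).
\end{equation}
Multiply \eqref{ftc} by $e^{-b\xi_t}$, take expectations, apply \eqref{move} and integrate over $r\in(0,t)$. The integrand is non-negative, so we may integrate first over $r\in(0,v)$ with $v$ fixed. The substitution $y=I_r$ turns this inner integral into
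\[
\gamma\int_0^{I_v}e^{-X}\big(y+e^{-X}(I_v-y)\big)^{-\gamma-1}\ud y=I_v^{-\gamma}\,\frac{e^{\gamma X}-1}{e^X-1},
\]
where the fraction equals $\gamma$ if $X=0$. We obtain
\[
\int_0^t\E\big[e^{-b\xi_t}I_v^{-\gamma}\big]\ud v-t\,u(t)=\int_0^t\E\Big[e^{-b\xi_t}I_v^{-\gamma}\,\frac{e^{\gamma X}-1}{e^X-1}\Big]\ud v .
\]
Now $\xi_t=\xi_v+X$, where $X$ is independent of $(\xi_v,I_v)$ and has the law of $\xi_{t-v}$. So the first integral is $\int_0^tu(v)e^{(t-v)\psi(-b)}\ud v$, which is finite by \eqref{local}. Since
\[
e^{-bx}\Big(1-\frac{e^{\gamma x}-1}{e^x-1}\Big)=g(x),
\]
equation \eqref{conv} follows.

\smallskip
i) Let $b=0$. We first check that
\begin{equation}\label{rosen}
\int_1^\infty\big|k(s)-\tfrac12\big|\,\frac{\ud s}s<\infty .
\end{equation}
Choose $\delta>0$ such that $\operatorname{Re}\psi(i\lambda)\le-\sigma^2\lambda^2/4$ on $[0,\delta]$. Take a smooth even function $\chi:\R\to[0,1]$ supported in $[-\delta,\delta]$ with $\chi(0)=1$, and put
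\[
\Phi(x)=\frac12+\frac1\pi\int_0^\delta\frac{\sin\lambda x}{\lambda}\,\chi(\lambda)\,\ud\lambda .
\]
Then $\Phi'$ is an even Schwartz function with integral $1$, so $g-\Phi$ decays rapidly at $\pm\infty$. By Theorem~\ref{llt}, $k(s)=\E[\Phi(\xi_s)]+O(s^{-1/2})$. For $\lambda\in[0,\delta]$ we have
\[
|\E[\sin\lambda\xi_s]|\le s\,|\operatorname{Im}\psi(i\lambda)|\,e^{-s\sigma^2\lambda^2/4},\qquad \operatorname{Im}\psi(i\lambda)=\int(\sin\lambda x-\lambda x)\,\Pi(\ud x).
\]
Therefore
\[
\int_0^\infty\big|\E[\Phi(\xi_s)]-\tfrac12\big|\frac{\ud s}s\le C\int\Pi(\ud x)\int_0^\infty\frac{|\sin\lambda x-\lambda x|}{\lambda^3}\,\ud\lambda= C\int x^2\,\Pi(\ud x)<\infty,
\]
which proves \eqref{rosen}.

Let $U(q)=\int_0^\infty e^{-qt}u(t)\ud t$, which is finite for $q>0$ by \eqref{local}. Equation \eqref{conv} says that $-U'(q)/U(q)=\int_0^\infty e^{-qs}k(s)\ud s$. Integrating from $q$ to $1$ and using $\int_0^\infty(e^{-qs}-e^{-s})\ud s/s=-\log q$, we find
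\[
\sqrt q\,U(q)=U(1)\exp\Big\{\int_0^\infty\frac{e^{-qs}-e^{-s}}{s}\big(k(s)-\tfrac12\big)\ud s\Big\}.
\]
By \eqref{rosen} and dominated convergence, this has a positive and finite limit as $q\downarrow0$. Since $u(t)=\E[I_t^{-a}]$ is decreasing, Theorem~\ref{karamata} gives i).

\smallskip
ii) Let $b>0$. Now $g$ decays exponentially at both ends, so $\ell$ is bounded and Theorem~\ref{llt} gives $\sqrt s\,k(s)=\ell(s)+o(1)$. In particular there is $L<\infty$ with $k(s)\le Ls^{-1/2}$ for all $s>0$. Put $w(t)=t^{3/2}u(t)$. For $R>0$ and $t\ge2R$, equation \eqref{conv} reads
\begin{equation}\label{split}
w(t)=\int_0^Ru(r)\sqrt t\,k(t-r)\,\ud r+\int_R^tu(r)\sqrt t\,k(t-r)\,\ud r .
\end{equation}
The first term is at most $\sqrt2L\int_0^Ru$. The second is at most
\begin{equation}\label{tail}
L\sup_{[R,t]}w\;\int_R^t\frac{\sqrt t\,\ud r}{r^{3/2}\sqrt{t-r}}=2L\sqrt{\frac{t-R}{tR}}\;\sup_{[R,t]}w\le\frac{2L}{\sqrt R}\,\sup_{[R,t]}w .
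\end{equation}
Take $R=16L^2$. For $T\ge2R$, the number $M(T)=\sup_{[R,T]}w$ is finite by \eqref{local}, and it satisfies
\[
M(T)\le M(2R)+\sqrt2L\int_0^Ru+\tfrac12M(T).
\]
Hence $w$ is bounded, and $u$ is integrable.

Now let $R$ be arbitrary. By \eqref{tail}, the second term in \eqref{split} is at most $CR^{-1/2}$, uniformly in $t$. The first term equals $\int_0^Ru(r)\ell(t-r)\ud r+o(1)$ as $t\to\infty$. Letting $R\to\infty$ proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Doob's $L^2$ inequality for the martingale $e^{q\xi_s/2-s\psi(q/2)}$ shows that
\begin{equation}\label{doob}
\E[I_1^{-q}]\le\E\Big[\sup_{s\le1}e^{q\xi_s}\Big]<\infty,\qquad 0\le q\le p .
\end{equation}
Define $F_1(y)=\E[F(I_1+e^{-\xi_1}y)]$. Splitting the path at time $1$ gives $\EF_F(t+1)=\EF_{F_1}(t)$. By \eqref{doob}, $F_1$ is bounded and continuous. It is positive if $F$ is, and $|F_1(y)|\le Ce^{\psi(p)}y^{-p}$. Consequently
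\begin{equation}\label{F1}
|F_1(y)|\le Cy^{-q}\qquad\text{for all } y>0\text{ and } 0\le q\le p .
\end{equation}
In these estimates, and in the proofs of i) and ii), we use only $\psi(p)<\infty$ rather than $p<\theta^+$.

\smallskip
i) The law of large numbers gives $I_\infty<\infty$ almost surely. For $t\ge1$, $|F(I_t)|$ is at most $CI_1^{-p}$, or at most $C$ if $F$ is bounded. The claim follows by dominated convergence.

\smallskip
ii) Here $\xi_1$ is centred with finite variance. By Theorem~\ref{powers}-i), the Laplace transforms of the measures $\sqrt t\,\P(\log I_t\in\cdot)$ converge to a positive and finite limit at every $a\in(0,1)$. By Theorem~\ref{curtiss} and \eqref{F1} with $q=\min(p,1/2)$, there is a non-zero measure $\mu$ such that $\sqrt t\,\EF_{F_1}(t)\to\int F_1(e^x)\mu(\ud x)$. This limit is finite, and it is positive if $F$ is.

\smallskip
iii) We begin with c). Put $G(y,x)=e^{-\tau x}\,\E[F_1(y+e^{-x}I_1)]$. This function is continuous, and it is positive if $F$ is. Splitting the path at time $t$ and changing the measure, we get
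\begin{equation}\label{tilt}
\EF_F(t+2)=\EF_{F_1}(t+1)=e^{t\psi(\tau)}\,\E^{(\tau)}[G(I_t,\xi_t)].
\end{equation}
Let $\mathcal O=\{(a,b):a>0,\ 0<b<\tau,\ a+b<1\}$, and pick a point of $\mathcal O$ with $\tau+a\le p$. We use \eqref{F1} with $q=\tau+a$, the inequality
\[
(y+e^{-x}I_1)^{-\tau-a}\le y^{-a-b}\,(e^{-x}I_1)^{-(\tau-b)},
\]
and \eqref{doob} with $q=\tau-b$. They give
\begin{equation}\label{Gbound}
|G(y,x)|\le C\,e^{-bx}y^{-a-b}.
\end{equation}

Under $\P^{(\tau)}$, $\xi_1$ is centred with finite variance, and Theorem~\ref{powers}-ii) applies at every point of $\mathcal O$. So the measures
\[
\mu_t=t^{3/2}\,\P^{(\tau)}\big((\log I_t,\ \xi_t+\log I_t)\in\cdot\,\big)
\]
have Laplace transforms $\Lambda_t(a,b)+o(1)$ on $\mathcal O$, where $\Lambda_t(a,b)=\int_0^\infty u(r)\ell(t-r)\ud r>0$.

If $\xi$ is not periodic, then $\Lambda_t$ does not depend on $t$. By Theorem~\ref{curtiss} and \eqref{Gbound}, $t^{3/2}\E^{(\tau)}[G(I_t,\xi_t)]$ converges to a finite limit, which is positive if $F$ is. In view of \eqref{tilt}, this is the claim.

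If $\xi$ is periodic, then $\Lambda_t(a,b)$ is continuous in $t$ with period $T=h/|d|$. The same argument then applies along every sequence $t_n\to\infty$ which converges modulo $T$ to some $s$, and it yields a limit $\tilde c(s)$ depending only on $s$. Since this holds for all such sequences and $\R/T\Z$ is compact, $\tilde c$ is continuous and $t^{3/2}\E^{(\tau)}[G(I_t,\xi_t)]=\tilde c(t)+o(1)$. The claim follows with $c_F(t)=e^{-2\psi(\tau)}\tilde c(t-2)$.

\smallskip
It remains to prove a) and b). The Esscher transform and \eqref{dual} give
\[
\E[I_t^{-p}]=e^{t\psi(p)}\,\E^{(p)}\big[I_t(-\xi)^{-p}\big].
\]
Under $\P^{(p)}$, the variable $-\xi_1$ has mean $-\psi'(p)$, finite variance and a finite exponential moment of order $p$. Applying i) or ii) to $-\xi$ under $\P^{(p)}$ proves a) and b) for $F(y)=y^{-p}$.

For general $F$, fix $q\in(p,\theta^+)$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that
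\[
|F(y)-\alpha y^{-p}|\le\varepsilon y^{-p}+C_\varepsilon y^{-q},\qquad y>0 .
\]
So it suffices to find $q$ with $\E[I_t^{-q}]=o(\E[I_t^{-p}])$. In case a), take $q$ such that $\psi'(q)<0$. Then $\E[I_t^{-q}]=O(e^{t\psi(q)})$ by what we have just proved, and $\psi(q)<\psi(p)$. In case b), we have $\psi'(q)>0$ and $\tau=p$, so c) gives $\E[I_t^{-q}]=O(t^{-3/2}e^{t\psi(p)})$. This completes the proof.
\end{proof}

\section{Appendix}

We state the three classical results used above.

\begin{classical}[Gnedenko \cite{GK}, Stone \cite{St}]\label{llt}
Let $\xi_1$ be centred with variance $\sigma^2\in(0,\infty)$, and let $f$ be continuous with $|f(x)|\le C/(1+x^2)$. Then
\[
\sigma\sqrt{2\pi t}\;\E[f(\xi_t)]=\int f\,\ud m_t+o(1),\qquad t\to\infty .
\]
\end{classical}

The references treat the random walk $(\xi_n)$, whose step has a lattice law, of span $h$, exactly when $\xi$ is lattice. Their uniform local estimates show that
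\[
\sigma\sqrt{2\pi n}\;\E[f(\xi_n+y)]-\int f(x+y)\,m_n(\ud x)
\]
is bounded in $(n,y)$ and tends to $0$ locally uniformly in $y$. For real $t$, take $n=\lfloor t\rfloor$ and $y=\xi_t-\xi_n$. These increments are independent of $\xi_n$, form a tight family, and shift $m_n$ to $m_t$.

\begin{classical}[Karamata; see {\cite[Section XIII.5]{Fe}}]\label{karamata}
Let $u\ge0$ be monotone on $(0,\infty)$. If $\sqrt q\int_0^\infty e^{-qt}u(t)\ud t\to c\in(0,\infty)$ as $q\downarrow0$, then $\sqrt{\pi t}\,u(t)\to c$ as $t\to\infty$.
\end{classical}

\begin{classical}[Curtiss \cite{Cu}]\label{curtiss}
Let $\mu_n$ be measures on $\R^j$ such that $\int e^{-\langle v,x\rangle}\mu_n(\ud x)\to\Lambda(v)\in(0,\infty)$ for every $v$ in a non-empty open set $\mathcal O$. Then there is a non-zero measure $\mu$, determined by $\Lambda$, such that $\int H\,\ud\mu_n\to\int H\,\ud\mu\in\R$ whenever $H$ is continuous and $e^{\langle v,x\rangle}H(x)$ is bounded for some $v\in\mathcal O$.
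\end{classical}

This is the continuity theorem for moment generating functions, applied to the probability measures proportional to $e^{-\langle v,x\rangle}\mu_n(\ud x)$, together with the Cram\'er--Wold device when $j>1$.

\begin{thebibliography}{99}

\bibitem{BPS} V. Bansaye, J. C. Pardo Millan and C. Smadi. On the extinction of continuous state branching processes with catastrophes. \emph{Electron. J. Probab.} 18 (2013), no. 106.

\bibitem{BY} J. Bertoin and M. Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.} 2 (2005), 191--212.

\bibitem{CHY} L. Chaumont, D. G. Hobson and M. Yor. Some consequences of the cyclic exchangeability property for exponential functionals of L\'evy processes. \emph{S\'eminaire de Probabilit\'es} 35 (2001), 334--347.

\bibitem{Cu} J. H. Curtiss. A note on the theory of moment generating functions. \emph{Ann. Math. Statist.} 13 (1942), 430--433.

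\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Second edition, Wiley, 1971.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{GL} Y. Guivarc'h and Q. Liu. Propri\'et\'es asymptotiques des processus de branchement en environnement al\'eatoire. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 332 (2001), 339--344.

\bibitem{Hi} K. Hirano. L\'evy processes with negative drift conditioned to stay positive. \emph{Tokyo J. Math.} 24 (2001), 291--308.

\bibitem{Ig} D. L. Iglehart. Random walks with negative drift conditioned to stay positive. \emph{J. Appl. Probab.} 11 (1974), 742--751.

\bibitem{LX} Z. Li and W. Xu. Asymptotic results for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 128 (2018), 108--131.

\bibitem{MS1} M. Minchev and M. Savov. Bivariate Bernstein-gamma functions, potential measures, and asymptotics of exponential functionals of L\'evy processes. arXiv:2308.11363.

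\bibitem{MS2} M. Minchev and M. Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.

\bibitem{PPS} S. Palau, J. C. Pardo and C. Smadi. Asymptotic behaviour of exponential functionals of L\'evy processes with applications to random processes in random environment. arXiv:1601.03463 (2016).

\bibitem{PSS} Z. Palmowski, H. Sariev and M. Savov. Moments of exponential functionals of L\'evy processes on a deterministic horizon -- identities and explicit expressions. arXiv:2303.02977.

\bibitem{PS} P. Patie and M. Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 23 (2018), no. 75.

\bibitem{Ro} B. Ros\'en. On the asymptotic distribution of sums of independent identically distributed random variables. \emph{Ark. Mat.} 4 (1962), 323--332.

\bibitem{Sp} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

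\bibitem{St} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965), 546--551.

\bibitem{Xu} W. Xu. Asymptotics for exponential functionals of random walks. arXiv:2201.02975.

\end{thebibliography}

\end{document}
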